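\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ic}{\mathit{ic}}
\newcommand{\icb}{\overline{\mathit{ic}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newenvironment{definition}{\begin{dfn}\normalfont}{\end{dfn}}
\newenvironment{proof}{\par\noindent\textbf{Proof:}\quad}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A Short Proof of Kummer's Theorem on the Instance Complexity of Recursively Enumerable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kummer's theorem that some nonrecursive r.e.\ set $A$
satisfies $\ic(x:A) \leq \log C(x) + O(1)$ for all $x$. The set is enumerated by a
single rule, without injury. The programs which decide its instances are written down
directly, and each consists of an index and two bits of advice. Changing one
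parameter also yields Kummer's theorem on the weak version of instance complexity,
with one set witnessing both results.
\end{abstract}

\section{Introduction}

The instance complexity $\ic(x:A)$ measures how long a program must be in order to
settle whether $x \in A$. The program has to halt on every input and may never give a
wrong answer about $A$, but on inputs other than $x$ it may decline to answer.
One such program simply stores a description of $x$ together with the answer.
So $\ic(x:A)$ exceeds the Kolmogorov complexity $C(x)$ by at most a constant.

The notion is due to Ko, Orponen, Sch\"oning, and Watanabe \cite{K+86,O+94}. Their
Instance Complexity Conjecture asserted that for every nonrecursive r.e.\ set this
table look-up is infinitely often optimal, up to a constant. Buhrman and Orponen
\cite{BO96} confirmed this for m-complete sets. Kummer \cite[Theorem 3.2]{Ku96}
disproved the conjecture by constructing a nonrecursive r.e.\ set with
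$\ic(x:A) \leq \log C(x) + O(1)$. Only the constant can be improved: a set with
$\ic(x:A) \leq \log C(x) - 1$ for almost all $x$ is recursive
\cite[Theorem 3.1]{Ku96}, a result announced earlier by Tromp.

The only earlier proof that we know of is Kummer's. It is a finite-injury construction
in which $A$ and the programs are built together. For every $k$ a binary counter of
about $2^k$ bits follows the enumeration of the strings of complexity below $2^k-2$.
Each bit controls a program, which is suspended and resumed as the bit changes.
The core of the verification is an induction showing that the domains of these
programs fit together.

We keep two of Kummer's ideas: there is one program for each bit of a counter, and
one bit of advice settles all witnesses of a given diagonalization requirement.
However, we use a single counter, a variant of Chaitin's $\Omega$ \cite{Ch75}, which
is fixed before $A$ is defined. A program is told the final value of its bit and
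just waits until it sees that value. The programs then need no stagewise construction
and no coordination, and the induction is replaced by the fact that two different
numbers differ in some binary digit.

Our enumeration rule is modelled on the cost function constructions of Ku\v{c}era and
Terwijn \cite{KT99} and of Downey, Hirschfeldt, Nies, and Stephan \cite{D+03}; see
Nies \cite{Ni17}. Searching for the next stage at which an approximation looks correct
is a device familiar from Miller and Martin \cite{MM68}. No result of these papers is
needed. Beyond elementary recursion theory, we use only the existence of an optimal
interpreter.

\medskip
\noindent
\textit{Notation and Definitions:}\\
Numbers are identified with binary strings in length-lexicographical order, so the
number $j$ has length $l(j) = \lfloor \log (j+1) \rfloor$. The empty string is
$\lambda$. Logarithms are to base 2. We read $\log 0$ as $0$, which affects
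$\log C(x)$ for at most one $x$. We write $\chi_A$ for the characteristic function of
$A$, $W_e$ for the $e$-th r.e.\ set, and $W_{e,s}$ for the finite part of $W_e$
listed in $s$ steps. Fix a recursive bijection $\langle -,- \rangle$ from
$\nat \times \nat$ to $\nat$. The \textit{columns}
$N_e = \{ \langle e,y \rangle : y \in \nat \}$ partition $\nat$ into infinite sets.

An \textit{interpreter} is a partial recursive function $\psi(p,z)$ of a program $p$
and an input $z$. Its values are strings or the symbol $\perp$ (``don't know'').

\begin{definition} (Chaitin, Kolmogorov, Solomonoff)\\
$C_\psi(x)$ is the least length of a program $p$ with $\psi(p,\lambda) = x$.
\end{definition}

\begin{definition} (Ko, Orponen, Sch\"oning, Watanabe)\\
A partial function $\theta$ is \textit{$A$-consistent} if
$\theta(z) \in \{\chi_A(z), \perp\}$ whenever $\theta(z)$ is defined.
$\ic_\psi(x:A)$ is the least length of a program $p$ such that $\psi(p,-)$ is total
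and $A$-consistent, and $\psi(p,x) = \chi_A(x)$.
\end{definition}

Omitting the word ``total'' gives the weak version $\icb_\psi(x:A)$ studied in
\cite{Ku96}. In all three cases the value is $\infty$ if there is no such program.
We fix any \textit{optimal} interpreter $U$ (see \cite{LV93,O+94}). This means that
for every interpreter $\psi$ there is a constant $c$ with $C_U \leq C_\psi + c$,
$\ic_U \leq \ic_\psi + c$, and $\icb_U \leq \icb_\psi + c$ for all arguments.
The subscript $U$ is omitted.

Let $C^s(x)$ be the least length of a program $p$ such that $l(p) \leq s$ and
$U(p,\lambda)$ outputs $x$ within $s$ steps, or $\infty$ if there is none. It is
computable from $x$ and $s$, nonincreasing in $s$, and equal to $C(x)$ for large $s$.

\section{A version of Chaitin's $\Omega$}

In this section we define the counter. It is a convergent sequence of guesses at
infinitely many bits, such that the guess made at time $x$ is wrong at some position
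$i \leq 2C(x)$.

\begin{lemma} \label{le:bits}
There is a total recursive function $b : \nat \times \nat \rightarrow \{0,1\}$ such that:
\begin{itemize}
\item[a.)] For every $i$ the limit $b(i) = \lim_s b(i,s)$ exists.
\item[b.)] For every $x$ there is $i \leq 2C(x)$ with $b(i,x) \neq b(i)$.
\end{itemize}
\end{lemma}

\begin{proof}
With the convention $4^{-\infty} = 0$, let
$$\omega_s = \sum_{y < s} 4^{-C^s(y)}.$$
This is a recursive nondecreasing sequence of dyadic rationals. At most $2^n$ numbers
have complexity $n$ and the sum is finite, so
$\omega_s < \sum_{n \geq 0} 2^n 4^{-n} = 2$. Let $b(i,s)$ be the coefficient of
$2^{-i}$ in the terminating binary expansion of $\omega_s$. Thus
$b(0,s) \ldots b(n,s)$ is a binary numeral for $\lfloor 2^n \omega_s \rfloor$.

a.) For fixed $n$ the integers $\lfloor 2^n \omega_s \rfloor$ are nondecreasing and
bounded, hence eventually constant.

b.) Let $n = 2C(x)$. The term for $y = x$ is absent from $\omega_x$, and it contributes
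$2^{-n}$ to $\omega_s$ for all large $s$. No other term decreases. Hence
$\lfloor 2^n \omega_s \rfloor > \lfloor 2^n \omega_x \rfloor$ for all large $s$, and so
$b(0) \ldots b(n) \neq b(0,x) \ldots b(n,x)$.
\end{proof}

\section{Two bits of advice suffice}

We now prove Kummer's theorem. The logarithm in the bound is the cost of naming the
position $i$ of Lemma \ref{le:bits}.

\begin{theorem}[Kummer] \label{th:main}
For some nonrecursive r.e.\ set $A$ and some constant $c$,
$$\ic(x:A) \leq \log C(x) + c \quad \mbox{for all } x.$$
\end{theorem}

\begin{proof}
We diagonalize against $W_e$ by putting at most one number $x$ of column $e$ into $A$.
This is allowed only as long as the bits $0,\ldots,e$ of the counter have not changed
since time $x$. Formally, call $x \in N_e$ \textit{closed at $s$} if
$$b(i,t) \neq b(i,x) \quad \mbox{for some } i \leq e
\mbox{ and some } t \mbox{ with } x \leq t \leq s.$$
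This relation is decidable, and a number which is closed at $s$ stays closed.

\medskip
\noindent
\textit{Construction:}\\
\textit{Stage $0$:} $A_0 = \emptyset$.\\
\textit{Stage $s+1$:} For every $e \leq s$ with $A_s \cap N_e = \emptyset$, take the
least $x \in W_{e,s} \cap N_e$ which is not closed at $s$, if there is one.
Add these numbers to $A_s$ to obtain $A_{s+1}$.

\smallskip
Let $A = \bigcup_s A_s$, $a(e,s) = |A_s \cap N_e|$, and $a(e) = |A \cap N_e|$. These
cardinalities are $0$ or $1$. We define an interpreter $\psi$ on programs $uvj$, which
consist of two bits $u,v$ followed by the string $j$. On input $z$, search for the
least $s \geq z$ with $a(j,s) = u$ and $b(j,s) = v$. If the search ends, let
$$\psi(uvj,z) = \begin{cases}
\chi_{A_s}(z) & \mbox{if $z \in N_j$ or $z$ is closed at $s$;}\\
\perp & \mbox{otherwise.}
\end{cases}$$
Let $p_j$ be the program $uvj$ with the correct advice $u = a(j)$, $v = b(j)$.\\
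\textit{End of Construction.}

\medskip
\noindent
\textit{Verification:}

\smallskip
\noindent
\textit{Claim 1\/} The r.e.\ set $A$ is not recursive.

\smallskip
\noindent
\textit{Proof:\/} Suppose that $\overline{A} = W_e$. The construction gives
$A \cap N_e \subseteq W_e$. So $A \cap N_e = \emptyset$, and therefore
$N_e \subseteq W_e$. By Lemma \ref{le:bits}, a.), there is $x \in N_e$ so large that
$b(i,t) = b(i)$ for all $i \leq e$ and $t \geq x$. This $x$ is never closed and
eventually appears in $W_e$. Hence some element of $N_e$ enters $A$,
a contradiction. $\Box$

\medskip
\noindent
\textit{Claim 2\/} For every $j$, the function $\psi(p_j,-)$ is total and $A$-consistent.

\smallskip
\noindent
\textit{Proof:\/} The search ends on every input $z$, because $a(j,s) = a(j)$ and
$b(j,s) = b(j)$ for all large $s$. Let $s$ be the stage found. Since $a(j,s) = a(j)$,
the sets $A_s$ and $A$ agree on $N_j$. They also agree on every number closed at $s$,
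since such a number is not enumerated after stage $s$. So every output other than
$\perp$ is correct. $\Box$

\medskip
\noindent
\textit{Claim 3\/} For every $x$ there is $j \leq 2C(x)$ with $\psi(p_j,x) \neq {\perp}$.

\smallskip
\noindent
\textit{Proof:\/} Let $x \in N_e$. By Lemma \ref{le:bits}, b.), there is
$i \leq 2C(x)$ with $b(i,x) \neq b(i)$. If $e \leq i$, take $j = e$, since $p_e$
answers on all of $N_e$. If $i < e$, take $j = i$. On input $x$ the program $p_i$ finds
$s \geq x$ with $b(i,s) = b(i) \neq b(i,x)$. So $x$ is closed at $s$, and $p_i$
answers. $\Box$

\medskip
By Claims 2 and 3, for all $x$,
$$\ic_\psi(x:A) \leq \log(2C(x)+1) + 2 \leq \log C(x) + 4.$$
The theorem follows by the optimality of $U$.
\end{proof}

Kummer also showed, by a second finite-injury argument, that $\icb$ can grow more
slowly than any prescribed recursive rate \cite[Theorem 3.3]{Ku96}. The construction
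above gives this as well, if each column watches more bits.

\begin{theorem} \label{th:weak}
Given a total recursive function $f$, the set $A$ of Theorem \ref{th:main} can be
chosen so that, in addition, $f(\icb(x:A)) \leq C(x)$ for almost all $x$.
\end{theorem}

\begin{proof}
Replacing $f$ by a larger function, assume that it is strictly increasing, so
$f(e) \geq e$. In the definition of ``closed'' replace $i \leq e$ by $i \leq 2f(e)$.
The previous proof is unaffected, since it used only that this bound is recursive in
$e$ and at least $e$.

Let $\theta(z) = \chi_{A_s}(z)$ for the least $s$ at which $z$ is closed, if there is
one. Then $\theta$ is partial recursive and $A$-consistent. By optimality there is a
constant $c_0$ with $\icb(x:A) \leq c_0$ on the domain of $\theta$.

Now let $x \in N_e$. If $C(x) \leq f(e)$, then $x$ is eventually closed by
Lemma \ref{le:bits}, so $\icb(x:A) \leq c_0$. If $f(e) < C(x)$, we use the program
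$p_e$. It gives $\icb(x:A) \leq l(e) + O(1) \leq \max\{e, c_1\}$ for a suitable
constant $c_1$. In both cases
$$f(\icb(x:A)) \leq \max\{C(x), f(c_0), f(c_1)\}.$$
The right hand side equals $C(x)$ for almost all $x$, since only finitely many numbers
have complexity below a given bound.
\end{proof}

\end{document}
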